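\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jirr}{join-ir\-re\-duc\-i\-ble}
\newcommand{\mirr}{meet-ir\-re\-duc\-i\-ble}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\ka}{\kappa}
\newcommand{\kd}{\kappa^{\mathrm{d}}}
\newcommand{\dnw}{\mathop{\downarrow}}
\newcommand{\upw}{\mathop{\uparrow}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\CJ}{CJ}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Conc}{Con_c}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
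\newtheorem{problem}{Problem}
\newtheorem*{convention}{Convention}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Finiteness of finitely presented lattices]
{Completely irreducible elements and\\
finiteness of finitely presented lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finite lattice, every \jirr\ element has a lower cover and every
\mirr\ element has an upper cover. In 1998, R.~Freese asked whether a
finitely presented lattice with these two properties must be finite. We
prove that it must:

\begin{thmone}
Let $L$ be a finitely presented lattice in which every nonzero \jirr\
element is completely \jirr, and dually. Then $L$ is finite.
\end{thmone}

The proof labels prime intervals by \jirr\ elements and compares
join-dependency with its dual. For the dimension monoid $\Dim L$, the result
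reads as follows:

\begin{thmtwo}
A finitely presented lattice $L$ is finite if{f} $\Dim L$ is generated by
the dimensions of the prime intervals of $L$, if{f} every compact congruence
of $L$ is a join of congruences generated by prime intervals.
\end{thmtwo}

Neither half of the assumption of Theorem~1 can be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The word problem for finitely presented lattices has a simple solution, due
to R.A. Dean \cite{Dean}, which extends the one found by P.M. Whitman
\cite{Whit} for free lattices. It is much harder to tell whether a finitely
presented lattice is \emph{finite}. For lattices freely generated by chains
this was settled by H.L. Rolf \cite{Rolf}, and the general question was shown
to be decidable by V. Slav\'\i k \cite{Slav}.

The covering relation of finitely presented lattices is studied in R. Freese
\cite{Free}, after the work of R. Freese and J.B. Nation \cite{FrNa} on free
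lattices; see also R. Freese, J. Je\v{z}ek, and J.B. Nation \cite{FJN}. A
free lattice on three or more generators has \jirr\ elements without a lower
cover, such as $x\wedge(y\vee z)$. At the 1998 Szeged conference, Freese
asked whether a defect of this kind is present in \emph{every} infinite
finitely presented lattice \cite[Problem~1]{Szeged}: if all nonzero \jirr\
elements of a finitely presented lattice $L$ are completely \jirr, and
dually, is $L$ finite? He reported empirical evidence for a positive answer.
As far as we know, the question has remained open. We answer it positively in
Theorem~\ref{T:Main}.

We share the use of labels with F. Wehrung \cite{WJD}. He computes the
dimension monoid of a lattice with chain conditions by labelling each prime
interval with a completely \jirr\ element, the relations between the labels
being given by join-dependency. Since a lattice and its dual have the same
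dimension monoid, join-dependency and meet-dependency must then carry the
same information; this is how a theorem of A. Day is obtained in
\cite[Section~6]{WJD}. We work with the labels themselves, rather than with
their dimensions, and we prove an analogue of this self-duality. In a
counterexample to Freese's question, almost every \jirr\ element $j$ has two
distinguished join-covers, the corresponding \mirr\ element $\ka(j)$ has two
distinguished meet-covers, and \emph{these consist of the same labels}, see
Proposition~\ref{P:SelfDual}.

The plan is the following. An infinite counterexample $L$ has limit points in
a natural compact completion (Section~\ref{S:Compl}). Any two comparable
limit points are separated by an element of $L$ (Section~\ref{S:Void}), so
the canonical subterms of an element close to a limit point are close to the
same point (Section~\ref{S:Can}). Self-duality then yields a permutation of
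the labels that commutes with the passage to subterms and that moves upward
(Section~\ref{S:Dual}). The contradiction comes from an orbit of this
permutation that converges to a limit point from below, while its subterms
would have to rise to the same point from above (Section~\ref{S:Main}).

It follows that the description of $\Dim L$ by prime intervals given in
\cite{WJD} extends to no infinite finitely presented lattice, see
Theorem~\ref{T:Dim}. In Section~\ref{S:Ex} we show that both halves of
Freese's assumption are needed. Freese also expected that a witness to
infinity can always be found among the elements of low rank. Our argument
uses compactness and gives no explicit bound, so this is among the open
problems of Section~\ref{S:Pbs}.

\section{Basic notions}\label{S:Basic}

We write $a\prec b$, and we call $[a,b]$ \emph{prime}, if $b$ covers $a$. We
denote by $\dnw a$ and $\upw a$ the principal ideal and filter of $a$. By
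convention, $0$ is not \jirr\ and $1$ is not \mirr. A \jirr\ element $j$ is
\emph{completely \jirr}, if it has a lower cover $j_*$; then $j_*$ is the
largest element strictly below $j$. Dually, $m^*$ denotes the upper cover of
a completely \mirr\ element $m$. We shall consider the following self-dual
condition:
\begin{itemize}
\item[(CI)] every \jirr\ element is completely \jirr, and every \mirr\
element is completely \mirr.
\end{itemize}

Until the end of Section~\ref{S:Dim}, $L$ is a finitely presented lattice,
and $\J$ and $\M$ are its sets of \jirr\ and \mirr\ elements. So $L$ is freely
generated by a finite partial lattice $P\subseteq L$; in particular, it is
countable and bounded. The only facts that we need about presentations are
the following consequences of Dean's theorem, see \cite{Dean} or \cite{Free}.
\begin{itemize}
\item[(D1)] If $X$, $Y\subseteq L$ are finite and nonempty and
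$\bigwedge X\leq\bigvee Y$, then either $x\leq\bigvee Y$ for some $x\in X$,
or $\bigwedge X\leq y$ for some $y\in Y$, or
$\bigwedge X\leq p\leq\bigvee Y$ for some $p\in P$.

\item[(D2)] If $p\in P$ and $p\leq a\vee b$, then
$p\leq\bigvee\setm{q\in P}{q\leq a\text{ or }q\leq b}$; and dually.
\end{itemize}

The \emph{length} of $a\in L$ is the least number of occurrences of members
of $P$ in a term representing $a$. Every element outside $P$ is either a join
or a meet of shorter elements.

We say that an interval $[s,t]$ of $L$ is \emph{plain}, if $s<t$ and the
elements $s$ and $t$ have the same members of $P$ below them and the same
members of $P$ above them. A plain interval contains no member of $P$, so
(D1) reduces there to Whitman's condition:
\begin{itemize}
\item[(W)] If $\bigwedge X\leq\bigvee Y$ and both sides lie in a common plain
interval, then either $x\leq\bigvee Y$ for some $x\in X$, or
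$\bigwedge X\leq y$ for some $y\in Y$.
\end{itemize}
In particular, no element of a plain interval is both a proper join and a
proper meet in $L$. The next lemma adapts a basic fact about free lattices,
see \cite{FrNa}.

\begin{lemma}\label{L:kappa}
Let $j$ be completely \jirr, with $[j_*,j]$ plain. Then the set
$K=\setm{a\in L}{j_*\leq a\text{ and }j\nleq a}$ has a largest element.
\end{lemma}

\begin{proof}
Let $m$ be an element of $K$ of least length. Since $[j_*,j]$ is plain,
$m\notin P$. If $m$ were a meet of shorter elements, one of them would belong
to $K$. Hence $m=\bigvee Y$ for a set $Y$ of shorter elements, none of which
is above $j_*$. For $a\in K$, we apply (D1) to
$j\wedge a=j_*\leq\bigvee Y$. If $j_*\leq p\leq m$ with $p\in P$, then
$j\leq p\leq m$, which is false. The only remaining possibility is $a\leq m$.
\end{proof}

We denote this largest element by $\ka(j)$. It is completely \mirr, with
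upper cover $\ka^*(j)=\ka(j)\vee j$. Dually, if $m$ is completely \mirr\ and
$[m,m^*]$ is plain, there is a least element $\kd(m)$ below $m^*$ and not
below $m$. The maps $\ka$ and $\kd$ are mutually inverse whenever the
compositions are defined: indeed, $\kd\ka(j)$ lies below $j$ but not below
$j_*$. We think of $j$ as the common label of the prime intervals $[j_*,j]$
and $[\ka(j),\ka^*(j)]$.

\section{The completion of a finitely presented lattice}\label{S:Compl}

A finite subset $S$ of $L$ is \emph{closed}, if it contains $P$ and every
member of $S\setminus P$ is a join or a meet of shorter members of $S$. Every
finite subset of $L$ is contained in a closed one. For $S$ closed and
$a\in L$, we put
 \[
 \beta_S(a)=\bigvee(S\cap\dnw a),\qquad\alpha_S(a)=\bigwedge(S\cap\upw a).
 \]
The following lemma is essentially contained in \cite{Free}.

\begin{lemma}\label{L:Quot}
Let $S$ be closed. Then $\beta_S$ preserves joins, $\alpha_S$ preserves meets,
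and their kernels are congruences of $L$ of finite index. Furthermore, every
element of $L$ is a finite join of members of $\J$ and a finite meet of
members of $\M$.
\end{lemma}

\begin{proof}
Put $\beta=\beta_S$. We prove, by induction on the length of $s\in S$, that
$s\leq a\vee b$ implies $s\leq\beta(a)\vee\beta(b)$. For $s\in P$ this is
(D2). If $s$ is a join of shorter members of $S$ it is immediate, and if $s$
is a meet of such members it follows from (D1) and (D2). So $\beta$ preserves
joins. Since also $\beta(a\wedge b)=\beta(\beta(a)\wedge\beta(b))$, its kernel
is a congruence.

If $j$ is \jirr\ in the finite join-semilattice $\beta(L)$ and $j=a\vee b$ in
$L$, then $j=\beta(a)\vee\beta(b)$, whence $j\in\set{a,b}$. So every member of
$S$ is a finite join of members of $\J$. The other statements are dual.
\end{proof}

We put $\theta_S=\ker\beta_S\cap\ker\alpha_S$, and we denote by $\hL$ the
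inverse limit of the finite lattices $L/\theta_S$. This is a compact
metrizable topological lattice, in which $L$ is a dense sublattice. For
$c\in S$, the sets $\dnw c$ and $\upw c$ are unions of $\theta_S$-classes.
Hence \emph{for every $c\in L$, the subsets $\dnw c$ and $\upw c$ of $\hL$ are
clopen}, and $c$ is an isolated point of $\hL$.

The elements of the closed set $Z=\hL\setminus L$ will be called the
\emph{limit points}. Every infinite subset of $L$ accumulates at some limit
point. For $z\in\hL$, we put
 \[
 I(z)=L\cap\dnw z,\qquad F(z)=L\cap\upw z.
 \]
By the definition of $\theta_S$, the pair $(I(z),F(z))$ determines $z$.

\emph{From now on, and until the end of Section~\textup{\ref{S:Main}}, we
assume that $L$ satisfies \textup{(CI)}.}

\begin{lemma}\label{L:Cut}
Let $z\in\hL$. Then $F(z)$ is the set of all upper bounds of $I(z)$ in $L$,
and the directed set $I(z)$ converges to $z$; and dually.
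\end{lemma}

\begin{proof}
Let $m\in L$ be an upper bound of $I(z)$; we prove that $z\leq m$. By
Lemma~\ref{L:Quot}, we may assume that $m\in\M$. Let $S$ be a closed set
containing $m$ and $m^*$, and let $a\in L$ have the same image as $z$ in
$L/\theta_S$. If $z\nleq m$, then $a\nleq m$, so $m^*\leq a\vee m$, and thus
$m^*\leq\beta_S(a)\vee m$. As $\beta_S(a)\in I(z)$, this gives $m^*\leq m$, a
contradiction.

Any cluster point $z'$ of the net $I(z)$ satisfies $I(z')=I(z)$. By the
paragraph above, $F(z')=F(z)$, whence $z'=z$.
\end{proof}

Consequently, if $z\in Z$, then $I(z)$ has no largest element and $F(z)$ has
no least element. The intervals $[s,t]$ with $s\in I(z)$ and $t\in F(z)$ form
a neighborhood basis of $z$, and they are plain as soon as they are small
enough.

\section{Void intervals of the completion}\label{S:Void}

We say that an interval $[z',z]$ of $\hL$ is \emph{void}, if $z'<z$ and
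$[z',z]\cap L=\varnothing$. In this section we prove that there is no such
interval.

\begin{lemma}\label{L:Grid}
There are no chains $a_0\leq\dots\leq a_3$ and $b_0\leq\dots\leq b_3$ in $L$
such that the sixteen elements $e_{ik}=a_i\vee b_k$ are distinct and lie in a
common plain interval.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $e_{ik}\leq e_{i'k'}$ if{f} $i\leq i'$ and $k\leq k'$.
Put $f=e_{31}\wedge e_{13}$ and $m=f\vee e_{22}$. Since $e_{11}\leq f$ and
$e_{22}=e_{20}\vee e_{02}$, it follows from (W) that $f\nleq e_{22}$. Also
$e_{22}\nleq f$. So $m$ is a proper join, and thus $m\in\M$. Since
$m\leq e_{23}\wedge e_{32}$, we have $m^*\leq e_{33}$, so $\kd(m)$ exists.

As $f\leq m$, the element $\kd(m)$ cannot lie below both $e_{31}$ and
$e_{13}$. By symmetry, we may assume that $\kd(m)\nleq e_{31}$. Then
 \[
 m^*\wedge e_{31}\leq m=f\vee e_{22}.
 \]
Neither $m^*$ nor $e_{31}$ lies below $m$. The left hand side is above
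$e_{21}$, so it is not below $f$, and it is above $f$, so it is not below
$e_{22}$. This contradicts (W).
\end{proof}

\begin{lemma}\label{L:Transl}
If $[z',z]$ is void, then there are $r$, $s\in L$ such that $z=z'\vee r$ and
$z'=z\wedge s$.
\end{lemma}

\begin{proof}
Suppose that there is no such $r$. Let $[b_0,t]$ be a plain neighborhood of
$z$. By Lemma~\ref{L:Cut}, there are $b_0\leq b_1\leq b_2\leq b_3$ in $I(z)$
with $b_{k+1}\nleq z'\vee b_k$. For $a\in I(z')$, the element $a\vee b_3$
belongs to $I(z)$, so it is not above $z'$. Hence there are
$a_0\leq\dots\leq a_3$ in $I(z')$ with $a_{i+1}\nleq a_i\vee b_3$. These two
chains contradict Lemma~\ref{L:Grid}. The existence of $s$ is dual.
\end{proof}

A \emph{nontrivial cover} of $z\in Z$ is an element of $F(z)$ that is a finite
join of elements of $L\setminus F(z)$.

\begin{lemma}\label{L:Covers}
Let $z'\in Z$. Then the following assertions hold:
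\begin{enumerate}
\item For every $t\in F(z')$, some nontrivial cover of $z'$ is not above $t$.

\item If $[z',z]$ is void, then there exists $t_z\in F(z')$ such that every
nontrivial cover of $z'$ lies either above $z$ or above $t_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=\bigwedge(P\cap F(z'))$.

(1) Since $F(z')$ has no least element, some $y\in F(z')$ is not above
$t\wedge c$. Choose $y$ of least length. Then $y\notin P$, and $y$ is not a
meet of shorter elements. So it is a join of shorter elements, and by
minimality none of these belongs to $F(z')$.

(2) Let $r$ and $s$ be as in Lemma~\ref{L:Transl}, and put $t_z=s\wedge c$.
Let $y=\bigvee Y\in F(z')$, where $Y$ is a finite subset of
$L\setminus F(z')$. By Lemma~\ref{L:Cut}, some $x\in I(z')$ lies below no
member of $Y\cup(P\setminus F(z'))$. Now
 \[
 x\leq(x\vee r)\wedge s\leq z\wedge s=z'\leq\bigvee Y.
 \]
By (D1), either $x\vee r\leq y$, or $s\leq y$, or $c\leq y$. In the first case
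$z=z'\vee r\leq y$, and in the other two $t_z\leq y$.
\end{proof}

\begin{proposition}\label{P:NoVoid}
The lattice $\hL$ has no void interval.
\end{proposition}

\begin{proof}
Suppose that $[z',z]$ is void.

\setcounter{claim}{0}
\begin{claim}\label{Cl:Three}
There is no void interval of the form $[z,z'']$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $z=z'\vee r$ with $r\in L$. For all small enough $t\in F(z')$, the
element $t\vee r$ is a nontrivial cover of $z$, and these covers converge to
$z$. If $[z,z'']$ were void, Lemma~\ref{L:Covers}(2) would imply, in the
limit, that $z$ lies either above $z''$ or above an element of $F(z)$. Both
are impossible.
\end{proof}

\begin{claim}\label{Cl:Unique}
The interval $[z',z]$ is the only void interval with bottom $z'$, and the only
one with top $z$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $[z',z'']$ be void and let $t\in F(z')$. By Lemma~\ref{L:Covers}, some
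nontrivial cover of $z'$ is not above $t\wedge t_z\wedge t_{z''}$, and it lies
above $z\vee z''$. Hence $t\nleq z\vee z''$. So $[z',z\vee z'']$ is void, and
Claim~\ref{Cl:Three} gives $z\vee z''=z$. By symmetry, $z''=z$. The second
statement is dual.
\end{proof}

\begin{claim}\label{Cl:Comp}
Every element of $L$ close enough to $z'$ is comparable with $z'$, and every
element of $L$ close enough to $z$ is comparable with $z$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $t\in F(z')$ that is neither above $z$ nor above $t_z$. Let $a\in L$
with $a\leq t$ and $a\nleq z'$. Then $z'<z'\vee a\neq z$, so, by
Claim~\ref{Cl:Unique}, there is $c\in L$ with $z'\leq c\leq z'\vee a$. Since
$\upw c$ is open, $c\leq x\vee a$ for some $x\in I(z')$. Thus $x\vee a$ is an
element of $F(z')$ below $t$. By Lemma~\ref{L:Covers}(2), it is not a
nontrivial cover of $z'$, whence $a\in F(z')$. The second statement is dual.
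\end{proof}

Now let $(t_n)$ be a descending sequence in $F(z')\cap\dnw t_z$ that converges
to $z'$, and let $y_n$ be a nontrivial cover of $z'$ with $t_n\nleq y_n$. Then
$y_n>z$. Hence one of the joinands of $y_n$ is an element $a_n\in L$ such that
 \[
 a_n\leq y_n,\qquad a_n\nleq z,\qquad z'\nleq a_n.
 \]
We may assume that $y_n\to y$ and $a_n\to a$. No $t_n$ lies below $y$, so
$[z',y]$ is void, and $y=z$ by Claim~\ref{Cl:Unique}. Thus $a\leq z$. If some
$c\in L$ belonged to $[a,z]$, then $a_n\leq c\leq z$ for large $n$. So
$a\in\set{z',z}$, again by Claim~\ref{Cl:Unique}. But $a_n$ is comparable with
neither $z'$ nor $z$, which contradicts Claim~\ref{Cl:Comp}.
\end{proof}

\section{Canonical representations near a limit point}\label{S:Can}

We say that a partial, possibly many-valued, operation on $L$ is
\emph{local}, if whenever a sequence in its domain converges to a point
$z\in Z$, every corresponding sequence of values converges to $z$. By
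compactness, a local operation is finite-to-one.

\begin{lemma}\label{L:Local}
The following operations, and their duals, are local:
\begin{enumerate}
\item $j\mapsto j_*$ and $j\mapsto\ka(j)$, the latter being defined at all but
finitely many $j\in\J$;

\item the operation that associates with $w$ every $a$ such that $w=a\vee b$
for some $b\ngeq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j_n\to z\in Z$. Each $x\in I(z)$ is eventually strictly below $j_n$,
so $(j_n)_*\to z$. In particular, $[(j_n)_*,j_n]$ is eventually plain. Let $k$
be a cluster point of $(\ka(j_n))$, so $z\leq k$. If $z<k$, then, by
Proposition~\ref{P:NoVoid}, some $c\in L$ lies in $[z,k]$. Then
$j_n\leq c\leq\ka(j_n)$ for some $n$, a contradiction.

(2) Let $a_n\vee b_n\to z\in Z$, with $a_n\nleq b_n$. We may assume that
$a_n\to a$ and $b_n\to b$, so $a\vee b=z$. Suppose that $a<z$, and let
$c\in L\cap[a,z]$. If also $b<z$, there is $d\in L\cap[b,z]$, and
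$z=c\vee d\in L$. So $b=z$. But then $a_n\leq c\leq b_n$ for large $n$, a
contradiction.
\end{proof}

\begin{convention}
The remaining statements of Sections~\ref{S:Can} and~\ref{S:Dual} are made
\emph{near a limit point}. This means that every $z\in Z$ has a neighborhood
$U$ such that the statement holds whenever the given elements lie in
$U\cap L$. Each proof produces new elements from the given ones in a bounded
number of steps, by lattice operations and local operations. By shrinking $U$,
we may therefore assume that all of them lie in one plain interval, so that
(W) applies, and that the earlier statements apply to them as well. By
compactness, a statement of this kind about a single element holds for all but
finitely many elements of $L$.
\end{convention}

The next lemma is Whitman's argument for canonical forms.

\begin{lemma}\label{L:Can}
Every element belongs to exactly one of $\J$ and $\M$. Every $w\in\M$ is the
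join of a unique finite antichain $\CJ(w)$ such that, whenever $w=\bigvee Y$
with $Y$ finite, each member of $\CJ(w)$ lies below a member of $Y$. The set
$\CJ(w)$ consists of at least two elements of $\J$, and these depend locally
on $w$. Dually, every $j\in\J$ has a canonical meet representation
$j=\bigwedge\CM(j)$. Furthermore,
 \begin{equation}\label{Eq:N}
 w\in\CM(j)\text{ and }u\in\CJ(w)\ \Longrightarrow\ j\nleq u,
 \end{equation}
and dually.
\end{lemma}

\begin{proof}
Suppose that a shortest term for $w$ is a join of $n\geq2$ terms that are not
joins, with values $u_1,\dots,u_n$. This join is irredundant. Hence $w$ is a
proper join, so $w\in\M\setminus\J$, and the $u_i$ depend locally on $w$ by
Lemma~\ref{L:Local}(2). In particular, $u_i\notin P$, so the $i$-th term is a
meet; it is a shortest term for $u_i$. Write $u_i=\bigwedge_ku_{ik}$
accordingly. Then $u_i\in\J$. No $u_{ik}$ lies below $w$, since otherwise we
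could shorten the term for $w$ by replacing $u_i$ with $u_{ik}$. Therefore, if
$w=\bigvee Y$, then $u_i$ lies below a member of $Y$, by (W). So
$\CJ(w)=\set{u_1,\dots,u_n}$ is as required, and uniqueness is clear.

The case of a meet is dual. It shows that the $u_{ik}$ are the members of
$\CM(u_i)$, which gives the dual of \eqref{Eq:N}.
\end{proof}

We call the members of $\CJ(w)$ the \emph{joinands} of $w$, and those of
$\CM(j)$ the \emph{meetands} of $j$. For $u$, $v\in\J$, we write $u\perp v$,
if $u\leq\ka(v)$ and $v\leq\ka(u)$.

\begin{lemma}\label{L:Orth}
The following assertions hold:
\begin{enumerate}
\item If $u$ and $v$ are distinct joinands of $w$, then $u\perp v$ and
$w\leq\ka^*(u)$. If $\ka(u)$ and $\ka(v)$ are distinct meetands of $j$, then
$u\perp v$ and $u_*\leq j$.

\item If $u\perp v$, then $\CJ(u\vee v)=\set{u,v}$ and
$\CM(\ka(u)\wedge\ka(v))=\set{\ka(u),\ka(v)}$.
\end{enumerate}
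\end{lemma}

\begin{proof}
By duality, it suffices to prove the statements about joins.

(1) By Lemma~\ref{L:Can}, the join of $u_*$ with the other joinands of $w$ is
not $w$. So it is not above $u$, and thus it lies below $\ka(u)$.

(2) The elements $u$ and $v$ are incomparable, so $u\vee v\in\M$, and each of
its joinands lies below $u$ or below $v$. If $u$ were not a joinand, then
$u\vee v\leq u_*\vee v\leq\ka(u)$, which is false. The same holds for $v$.
\end{proof}

For free lattices, the first assertion of the following lemma goes back to
\cite{FrNa}.

\begin{lemma}\label{L:One}
Let $w$ be a meetand of $j\in\J$. Then exactly one joinand $u$ of $w$ is not
below $j$, and the others lie below $j_*$. Furthermore, $u\nleq\ka(j)$ and
$\ka^*(j)\leq\ka(u)$.
\end{lemma}

\begin{proof}
Since $w\nleq j$, there is a joinand $u\nleq j$. For any such $u$, put
 \[
 c_u=j_*\vee u_*\vee\bigvee(\CJ(w)\setminus\set{u})\leq w.
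 \]
Suppose that $j\leq c_u$. By \eqref{Eq:N} and (W), some meetand of $j$ lies
below $c_u$, so $w=c_u$. This is impossible, because $u$ lies below no term of
that join. Hence $c_u\leq\ka(j)$. Since $w\nleq\ka(j)$, it follows that
$u\nleq\ka(j)$. If $u'\nleq j$ were another joinand, we would get
$u\leq c_{u'}\leq\ka(j)$. So the other joinands lie below $j$, and below $j_*$
by \eqref{Eq:N}.

Finally, $u_*\leq\ka(j)$ and $u\nleq\ka(j)$ give $\ka(j)\leq\ka(u)$. This
inequality is strict as $u\neq j$.
\end{proof}

\begin{definition}
An element $j\in\J$ is \emph{long}, if $\ka(j)\neq j_*$.
\end{definition}

This notion is self-dual, for it means that $[j_*,j]\neq[\ka(j),\ka^*(j)]$.

\begin{lemma}\label{L:Long}
If $j$ is a joinand of some element, or if $\ka(j)$ is a meetand of some
element, then $j$ is long. Conversely, let $j$ be long. Then $j$ is a joinand
of $\ka^*(j)$, exactly one meetand of $j$ is not above $\ka(j)$, and exactly
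one joinand of $\ka(j)$ is not below $j$.
\end{lemma}

\begin{proof}
If $j$ and $v$ are distinct joinands of $w$, then $v\leq\ka(j)$ and
$v\nleq j$, so $j$ is long. If $j$ is long, then $\ka^*(j)=\ka(j)\vee j$ is a
proper join. One of its joinands is not below $\ka(j)$; it lies below $j$ and
not below $j_*$, so it is $j$. By the dual of Lemma~\ref{L:One}, exactly one
meetand of $j$ is not above $\ka^*(j)$. The other statements are dual.
\end{proof}

\begin{lemma}\label{L:Two}
Every $j\in\J$ has exactly two meetands, and dually.
\end{lemma}

\begin{proof}
Suppose that $w_1$, $w_2$, $w_3$ are distinct meetands of $j$, and put
 \[
 y_1=w_2\wedge w_3,\qquad y_2=w_1\wedge w_3,\qquad y_3=w_1\wedge w_2.
 \]
By Lemma~\ref{L:Orth}, $y_i\nleq w_i$ for each $i$, and
$\CM(y_1)=\set{w_2,w_3}$.

Suppose that $y_1\leq(y_1)_*\vee y_2$. The right hand side lies below $w_3$,
so (W) gives $w_3=y_1\vee y_2$. By Lemma~\ref{L:One}, all joinands of $w_3$
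but one lie below $j\leq y_1\wedge y_2$, and the last one lies below $y_1$ or
below $y_2$. So $w_3\leq w_2$ or $w_3\leq w_1$, a contradiction.

Hence $y_2\leq\ka(y_1)$ and, similarly, $y_3\leq\ka(y_1)$. So $y_1$ is long
and neither of its meetands is above $\ka(y_1)$. This contradicts
Lemma~\ref{L:Long}.
\end{proof}

\begin{corollary}\label{C:Square}
If $u\perp v$, then $\ka(u)\wedge\ka(v)\leq u\vee v$.
\end{corollary}

\begin{proof}
Otherwise the meet $x=\ka(u)\wedge\ka(v)\wedge(u\vee v)$ is irredundant,
because $u\leq\ka(v)\wedge(u\vee v)$ and $v\leq\ka(u)\wedge(u\vee v)$. But
each of the two meetands of $x$ lies above one of the three terms, so two of
these terms already meet to $x$.
\end{proof}

\begin{notation}
For a long element $j$, Lemmas~\ref{L:Long} and~\ref{L:Two} allow us to define
long elements $\tau j$, $\varphi j$, $\delta j$, $\lambda j$ by the conditions
 \begin{equation}\label{Eq:Four}
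 \begin{aligned}
 \CM(j)&=\set{\ka(\tau j),\ka(\varphi j)},&\quad
 \ka^*(j)&\leq\ka(\tau j),&\quad\ka(j)&\nleq\ka(\varphi j),\\
 \CJ(\ka(j))&=\set{\delta j,\lambda j},&
 \delta j&\leq j_*,&\lambda j&\nleq j.
 \end{aligned}
 \end{equation}
These four operations are local. Duality exchanges $j$ with $\ka(j)$, $j_*$
with $\ka^*(j)$, $\tau$ with $\delta$, and $\varphi$ with $\lambda$.
\end{notation}

If $i\in\J$ and $y$ is a joinand of $\ka(i)$, then
$\ka(i)\leq\ka^*(y)\leq\ka(\tau y)$. So the dual of Lemma~\ref{L:One} takes
the form
 \begin{equation}\label{Eq:DualOne}
 \ka^*(i)\leq\ka(\tau y)\text{ and }\varphi y\leq i_*,
 \qquad\text{for all }y\in\CJ(\ka(i)).
 \end{equation}

\section{Self-duality of join-dependency}\label{S:Dual}

By Lemmas~\ref{L:Orth} and~\ref{L:Two}, the elements of $\J$, as well as those
of $\M$, correspond to the pairs $\set{u,v}$ with $u\perp v$. Hence the rule
 \[
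 R\bigl(\ka(u)\wedge\ka(v)\bigr)=u\vee v,\qquad\text{for }u\perp v,
 \]
defines a local map $R$ from $\J$ to $\M$, with a local inverse. For finite
semidistributive lattices, this map is known as \emph{rowmotion}, see E.
Barnard \cite{Barn}. By Corollary~\ref{C:Square}, $j\leq R(j)$.

Each meetand $u\vee v$ of $i\in\J$ gives a join-cover $\set{u,v}$ of $i$, and
each joinand $\ka(u)\wedge\ka(v)$ of $\ka(i)$ gives a meet-cover of $\ka(i)$.
We now prove that the same pairs $\set{u,v}$ occur on both sides.

\begin{proposition}\label{P:SelfDual}
The equality $\CM(i)=\setm{R(y)}{y\in\CJ(\ka(i))}$ holds for $i\in\J$. If $i$
is long, then $R(\delta i)=\ka(\varphi i)$ and $R(\lambda i)=\ka(\tau i)$.
\end{proposition}

\begin{proof}
Write $\CJ(\ka(i))=\set{y,y'}$. Let $w$ be a meetand of $i$, with joinands
$u\nleq i$ and $v\leq i_*$, and put $x=R^{-1}(w)=\ka(u)\wedge\ka(v)$. So
$x\leq w$. By Lemma~\ref{L:One}, $u\nleq\ka(i)$ and $\ka^*(i)\leq\ka(u)$.

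\setcounter{claim}{0}
\begin{claim}\label{Cl:Below}
Either $x\leq y$ or $x\leq y'$. Dually, $R(y)$ lies above a meetand of $i$.
\end{claim}

\begin{proof}[Proof of Claim]
We have $x\vee i_*\leq w\wedge\ka(u)<w$, so no meetand of $i$ lies below
$x\vee i_*$. Moreover, $i\nleq x$, because $v\nleq\ka(v)$. By (W),
$i\nleq x\vee i_*$. Therefore,
 \[
 \ka(u)\wedge\ka(v)=x\leq\ka(i)=y\vee y'.
 \]
Since $i\leq\ka(u)$ and $u\leq\ka(v)$, neither $\ka(u)$ nor $\ka(v)$ lies
below $\ka(i)$. The claim follows from (W).
\end{proof}

\begin{claim}\label{Cl:Match}
Suppose that $y\leq i$ and $\ka(\tau y)\nleq w$. Then either $x=y$, or both
$y=v$ and $x=y'$.
\end{claim}

\begin{proof}[Proof of Claim]
We apply (W) to $y=\ka(\tau y)\wedge\ka(\varphi y)\leq u\vee v$. Suppose first
that $\ka(\varphi y)\leq w$. Then $\tau y\leq w$, and $\varphi y\leq i\leq w$
by \eqref{Eq:DualOne}. So $R(y)\leq w$, and $R(y)=w$ by Claim~\ref{Cl:Below}.

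Otherwise $y\leq u$ or $y\leq v$, while $y\neq u$. If $y\neq v$, then
$y\leq u_*\vee v_*\leq x$, so $x=y$ by Claim~\ref{Cl:Below}. If $y=v$, then
$y'\leq\ka(v)$ and $y'\leq\ka(i)\leq\ka(u)$. So $y'\leq x$, and $x=y'$ by
Claim~\ref{Cl:Below}.
\end{proof}

Suppose that $i$ is long, and take $y=\delta i$ and $w=\ka(\varphi i)$. As
$\ka(i)\nleq w$, we have $y'\nleq w$, and also $\ka(\tau y)\nleq w$ by
\eqref{Eq:DualOne}. Since $x\leq w$, Claim~\ref{Cl:Match} gives $x=y$. Thus
$R(\delta i)=\ka(\varphi i)$. The equality $R(\lambda i)=\ka(\tau i)$ is dual.

Now suppose that $\ka(i)=i_*$, and let $y$ be either joinand of $\ka(i)$. By
\eqref{Eq:DualOne}, $\ka(\tau y)\geq i$, and this inequality is strict since
$i\notin\M$. So we may choose $w$ such that $\ka(\tau y)\nleq w$. If $x=y$,
then $R(y)\in\CM(i)$. If not, then $y=v$ and $x=y'$. In that case
$w\leq\ka^*(y)\leq\ka(\tau y)$, so $\ka(\tau y)$ is not below the other
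meetand $w'$ of $i$ either. By Claim~\ref{Cl:Match} applied to $w'$, the
element $R^{-1}(w')$ belongs to $\set{y,y'}$. It differs from $x$, so it is
$y$. Hence $R$ maps both joinands of $\ka(i)$ to meetands of $i$.
\end{proof}

We put $\rho=\kd\circ R$, so $\ka(\rho j)=R(j)$. The maps $\rho$ and
$\rho^{-1}$ are local, and duality exchanges them.

\begin{corollary}\label{C:Comm}
The maps $\rho$ and $\rho^{-1}$ send long elements to long elements. On long
elements,
 \[
 \tau=\rho\lambda=\lambda\rho\quad\text{and}\quad
 \varphi=\rho\delta=\delta\rho.
 \]
In particular, $\rho$ commutes with $\lambda$, $\delta$, $\tau$, and
$\varphi$.
\end{corollary}

\begin{proof}
The equalities $\tau=\rho\lambda$ and $\varphi=\rho\delta$ restate
Proposition~\ref{P:SelfDual}. Let $j$ be long, and let $i\in\J$ be such that
$\ka(i)=\ka^*(j)$. Then $j$ is a joinand of $\ka(i)$, so $\ka(\rho j)$ is a
meetand of $i$. Hence $\rho j$ is long, and
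$\delta\rho j\leq(\rho j)_*\leq i$. On the other hand, $\tau j\nleq i$, since
$i\leq\ka(\tau j)$ by \eqref{Eq:DualOne}. As the joinands of $\ka(\rho j)$ are
$\tau j$ and $\varphi j$, we get $\delta\rho j=\varphi j$ and
$\lambda\rho j=\tau j$. The statement about $\rho^{-1}$ is dual.
\end{proof}

Next we prove that $\rho$ moves upward. For a long element $j$, we put
 \[
 h(j)=\begin{cases}
 \ka^*(j),&\text{if }\lambda j=\varphi j,\\
 \ka^*(\lambda j),&\text{otherwise},
 \end{cases}
 \qquad
 g(j)=\begin{cases}
 j_*,&\text{if }\lambda j=\varphi j,\\
 (\varphi j)_*,&\text{otherwise}.
 \end{cases}
 \]
These two operations are local and dual to each other.

\begin{lemma}\label{L:Up}
Let $j$ be long. Then $\ka(j)\leq h(j)<h(\rho j)$ and
$g(\rho^{-1}j)<g(j)\leq j$.
\end{lemma}

\begin{proof}
By duality, it suffices to deal with $h$. The inequality $\ka(j)\leq h(j)$
follows from Lemma~\ref{L:Orth}(1). By Corollary~\ref{C:Comm}, the same clause
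of the definition of $h$ applies to $j$ and to $\rho j$.

If $\lambda j=\varphi j$, then $\ka(\rho j)=\tau j\vee\varphi j$ lies above
both $j$ and $\lambda j$, so it lies above $\ka^*(j)$. Hence
$h(j)<h(\rho j)$.

Now suppose that $\lambda j\neq\varphi j$, and put $u=\lambda j$ and
$v=\tau j$. Since $v=\rho u=\lambda\rho j$, we must prove that
$\ka^*(u)<\ka^*(v)$. We know that
 \[
 u\leq\ka(j)<\ka(v)\quad\text{and}\quad v_*\leq j.
 \]
Furthermore, $j_*\leq\ka(u)$. Indeed, otherwise $u\leq j_*\vee u_*$, so
$\ka(j)=j_*\vee u_*$, whereas the joinand $u$ of $\ka(j)$ lies below neither
term. We separate cases.

\smallskip\noindent\textbf{\textit{Case} 1.} $j\nleq\ka(u)$. Then
$\ka(u)\leq\ka(j)$, so $\ka^*(u)\leq\ka(j)<\ka^*(v)$.

\smallskip\noindent\textbf{\textit{Case} 2.} $j\leq\ka(u)$ and
$v\nleq\ka(u)$. Then $v_*\leq\ka(u)$, so $\ka(u)\leq\ka(v)$, and
$\ka^*(u)\leq\ka(v)<\ka^*(v)$.

\smallskip\noindent\textbf{\textit{Case} 3.} $j\leq\ka(u)$ and $v\leq\ka(u)$.
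Then $u\perp v$, and Corollary~\ref{C:Square} gives
 \[
 j\leq x\leq u\vee v,\qquad\text{where }x=\ka(u)\wedge\ka(v).
 \]
We examine the four alternatives of (W). First, $x\nleq u$, because
$\delta j\nleq u$. Second, if $x\leq v$, then $x\leq v_*\leq j$, so
$j=\ka(u)\wedge\ka(v)$ and $\varphi j=u$, against our assumption. Third,
$\ka(v)\nleq u\vee v$, since otherwise
 \[
 \tau u=\lambda\rho u=\lambda v\leq\ka(v)\leq u\vee v\leq\ka^*(u)
 \leq\ka(\tau u).
 \]
Therefore $\ka(u)\leq u\vee v$. So $\ka^*(u)=u\vee v\leq\ka^*(v)$, and this
inequality is strict because $\ka(v)\nleq u\vee v$.
\end{proof}

\section{The finiteness theorem}\label{S:Main}

We can now answer Freese's question.

\begin{theorem}\label{T:Main}
Every finitely presented lattice that satisfies \textup{(CI)} is finite.
\end{theorem}

\begin{proof}
Suppose that $L$ is infinite. Then $Z$ is a nonempty closed subset of $\hL$,
so it has a minimal element $z$. For $c\in I(z)$, the compact set $\dnw c$
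contains no limit point, so it is finite. Likewise, $z$ is the only
accumulation point of any infinite subset of $I(z)$. The set $\J\cap I(z)$ is
infinite, by Lemmas~\ref{L:Quot} and~\ref{L:Cut}.

Let $\Lambda$ be the set of all long elements. Let $\Lambda_0$ be a cofinite
subset of $\Lambda$ on which the operations of Sections~\ref{S:Can}
and~\ref{S:Dual}, as well as $\sigma=\delta\tau$, are defined and have the
properties proved there. For $y\in\Lambda_0$, the element $\sigma y$ is a
joinand of the meetand $\ka(\tau y)$ of $y$, and
$\sigma y\leq(\tau y)_*\leq y$. So, by \eqref{Eq:N} and Lemma~\ref{L:Orth}(1),
 \begin{equation}\label{Eq:sigma}
 \sigma y<y\quad\text{and}\quad\ka(\tau y)\leq\ka^*(\sigma y).
 \end{equation}

\setcounter{claim}{0}
\begin{claim}\label{Cl:Y}
The set $Y=\setm{y\in\Lambda_0}{y<z<\ka(\tau y)}$ is infinite.
\end{claim}

\begin{proof}[Proof of Claim]
Let $N$ be a finite set containing $\Lambda\setminus\Lambda_0$; we find an
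element of $Y\setminus N$. For all but finitely many $x\in\J\cap I(z)$, there
exists $y$ such that
 \begin{equation}\label{Eq:Encl}
 y\in\Lambda\setminus N\quad\text{and}\quad y\leq x\leq\ka(\tau y).
 \end{equation}
Indeed, take a meetand $w$ of $x$ and the joinand $y$ of $w$ that lies below
$x$. Then $w\leq\ka^*(y)\leq\ka(\tau y)$, and $y$ depends locally on $x$.

Since $\dnw x$ is finite, we may choose $y$ minimal subject to
\eqref{Eq:Encl}. If $\sigma y\notin N$, then, by \eqref{Eq:sigma} and
\eqref{Eq:Four}, $\sigma y$ is a smaller solution. So $\sigma y\in N$. As
$\sigma$ is finite-to-one, one and the same $y$ satisfies \eqref{Eq:Encl} for
infinitely many $x$. These accumulate at $z$, whence $z\leq\ka(\tau y)$.
\end{proof}

\begin{claim}\label{Cl:Orbit}
There is a sequence $(y_n)_{n<\omega}$ in $\Lambda_0$ such that
$y_{n+1}=\rho y_n$ for all $n$, $y_n\in Y$ for infinitely many $n$, and
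$y_n\to z$.
\end{claim}

\begin{proof}[Proof of Claim]
Starting from $y\in Y$, apply $\rho^{-1}$ repeatedly. As long as we stay in
$\Lambda_0$, the values of $g$ decrease strictly within the finite set
$\dnw y$, by Lemma~\ref{L:Up}. So $y=\rho^ny_0$ for some $n$ and some $y_0$
with $y_0,\rho y_0,\dots,\rho^ny_0\in\Lambda_0$ and
$\rho^{-1}y_0\in\Lambda\setminus\Lambda_0$. There are only finitely many such
$y_0$. By Claim~\ref{Cl:Y}, one of them serves for infinitely many $y\in Y$.
Then $y_n=\rho^ny_0$ belongs to $\Lambda_0$ for all $n$, and to $Y$ for
infinitely many $n$.

The sequence $(g(y_n))$ is strictly increasing, and $g(y_n)\leq y_n<z$
whenever $y_n\in Y$. So it lies in $I(z)$, and it converges to $z$. The $y_n$
are distinct, so all their cluster points belong to $Z$. Since $g$ is local,
$z$ is the only one.
\end{proof}

Put $c_n=h(\tau y_n)$, for large $n$. Since $\tau$ and $h$ are local,
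$c_n\to z$. By Corollary~\ref{C:Comm}, $\tau y_{n+1}=\rho\tau y_n$, so, by
Lemma~\ref{L:Up}, the sequence $(c_n)$ is eventually increasing. Hence
$c_n\leq z$ for all large $n$. But for large $n$ with $y_n\in Y$, the same
lemma gives $c_n\geq\ka(\tau y_n)>z$, a contradiction.
\end{proof}

\begin{remark}
As anticipated in \cite{Szeged}, Theorem~\ref{T:Main} gives another proof of
Slav\'\i k's theorem that finiteness is decidable. The algorithms of
\cite{Free} decide whether a given element is \jirr\ and whether it has a
lower cover, and dually. List the elements of $L$ by increasing length. Either
the list becomes closed under join and meet, or it reaches an element at which
(CI) fails.
\end{remark}

\section{Dimension monoids generated by prime intervals}\label{S:Dim}

The \emph{dimension monoid} $\Dim L$, see F. Wehrung \cite{WDim}, is the
commutative monoid with generators $\Delta(a,b)$, for $a\leq b$ in $L$, and
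relations $\Delta(a,a)=0$, $\Delta(a,c)=\Delta(a,b)+\Delta(b,c)$ for
$a\leq b\leq c$, and $\Delta(a\wedge b,a)=\Delta(b,a\vee b)$. The principal
congruences $\Theta(a,b)$ satisfy the same relations in the semilattice
$\Conc L$ of compact congruences. In this section we no longer assume (CI).

\begin{theorem}\label{T:Dim}
Let $L$ be a finitely presented lattice. Then the following are equivalent:
\begin{enumerate}
\item $L$ is finite.

\item $\Dim L$ is generated by the elements $\Delta(a,b)$ with $a\prec b$.

\item $\Conc L$ is generated by the congruences $\Theta(a,b)$ with $a\prec b$.

\item $L$ satisfies \textup{(CI)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear, and
(4)$\Rightarrow$(1) is Theorem~\ref{T:Main}.

(3)$\Rightarrow$(4) By duality, it suffices to get a contradiction from an
element $j\in\J$ without a lower cover. Let $S$ be a closed set containing
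$j$, and put
 \[
 x_0=\bigvee\setm{s\in S}{s<j},\qquad X=\setm{x\in L}{x_0\leq x<j}.
 \]
The set $X$ is nonempty and directed, and it has no largest element, so its
supremum is $j$. Moreover, $\beta_S(x)=x_0$ for all $x\in X$, while
$\beta_S(j)=j$. By (3), there are $a\prec b$ such that
$\Theta(a,b)\subseteq\Theta(x_0,j)$ and $\beta_S(a)\neq\beta_S(b)$. Since
$[a,b]$ is prime, Dilworth's description of principal congruences (see
\cite[Theorem~III.1.2]{GLT}) gives a unary polynomial $\pi$ with $\pi(x_0)=a$
and $\pi(j)=b$. For $x\in X$, the element $\pi(x)$ belongs to $\set{a,b}$ and
it is congruent to $a$ modulo $\ker\beta_S$. So $\pi(x)=a$.

Now let $T$ be a closed set containing $a$. The isotone map $\alpha_T$ has
finite range, so it attains its largest value on $X$ at some $x_1$. This value
is an upper bound of $X$, so $x_1\leq j\leq\alpha_T(x_1)$, whence
$\alpha_T(j)=\alpha_T(x_1)$. Applying $\pi$, we obtain
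$b\leq\alpha_T(b)=\alpha_T(a)=a$, a contradiction.
\end{proof}

\section{Failure of the one-sided statement}\label{S:Ex}

The following lattice is a form of the well-known \emph{herringbone}, see W.
Poguntke and B. Sands \cite{PoSa}. Let $H$ be defined by generators $p$, $q$,
$x$ and the relations
 \[
 (x\vee p)\wedge(x\vee q)=x,\qquad x\leq p\vee q,\qquad p\wedge x\leq q.
 \]
We put $x_0=p\wedge x$, $x_\infty=x$, and
 \[
 x_{n+1}=\begin{cases}
 (x_n\vee q)\wedge x,&\text{if }n\text{ is even},\\
 (x_n\vee p)\wedge x,&\text{if }n\text{ is odd}.
 \end{cases}
 \]
The $x_n$ form a chain. Moreover, $x_n\vee q=x_{n+1}\vee q$ for even $n$, and
$x_n\vee p=x_{n+1}\vee p$ for odd $n$. It follows from the relations that the
elements
 \[
 x_n\ (n\leq\infty),\quad x_n\vee p\ (n\text{ even or }\infty),\quad
 x_n\vee q\ (n\text{ odd or }\infty),\quad p\vee q
 \]
form a sublattice. It contains the generators, so it is $H$.

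To see that these elements are distinct, consider the pairs $(n,A)$, with
$n\leq\infty$ and $A\subseteq\set{0,1}$, such that either $n=\infty$ or $n$ is
congruent modulo $2$ to every member of $A$. Ordered componentwise, they form
a lattice, in which $p=(0,\set{0})$, $q=(1,\set{1})$, and
$x=(\infty,\varnothing)$ satisfy the relations, with $x_n=(n,\varnothing)$. So
$H$ is isomorphic to this lattice.

Thus $H$ is infinite and finitely presented. It is well-founded, so all its
\mirr\ elements are completely \mirr. The only element at which (CI) fails is
$x$. Hence $H$ and its dual show that neither half of (CI) can be dropped from
Theorem~\ref{T:Main}, and that not even a single exception can be allowed.

\section{Open problems}\label{S:Pbs}

Our first problem is the quantitative part of Freese's expectation, which
Theorem~\ref{T:Main} leaves open.

\begin{problem}
Let $L$ be an infinite lattice freely generated by a partial lattice with $n$
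elements. Find an explicit bound, in terms of $n$, for the least length of an
element at which (CI) fails.
\end{problem}

The example of Section~\ref{S:Ex} suggests a structural strengthening.

\begin{problem}
Does every infinite finitely presented lattice contain a copy of the lattice
$H$, or of its dual, as a sublattice of a homomorphic image?
\end{problem}

The presentation of $L$ enters our proof only through (D1) and (D2), and the
latter is used only to build the finite quotients of Section~\ref{S:Compl}.

\begin{problem}
Is every finitely generated lattice that satisfies (CI) and Whitman's
condition finite?
\end{problem}

\end{document}
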